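# The minimax regret of sparse linear bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret of stochastic linear bandits with an $s$-sparse parameter in dimension $d$ and an arbitrary fixed action set. Over $T$ rounds it is of order $\min\{T,\sqrt{sdT}\}$, with absolute constants, for all $s$, $d$ and $T$. Earlier upper bounds lose a factor of at least $\sqrt{\log(edT/s)}$. In particular, the logarithm of the number of supports, which is unavoidable in sparse estimation, does not enter the regret. The proof rests on a bound for the posterior covariance in sparse regression that holds for every design and every finitely supported prior. The result covers Gaussian noise and bounded rewards, and it also gives the minimax simple regret.

## 1 Introduction

### 1.1 Statement of the problem

A learner is given a nonempty compact set $\mathcal A\subset\mathbb R^d$. In round $t=1,\dots,T$ it chooses an action $A_t\in\mathcal A$ and receives

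$$Y_t=A_t^\top\theta+\xi_t, \tag{1}$$

where the $\xi_t$ are independent standard Gaussian variables. The choice of $A_t$ may depend on past rewards and on internal randomness. For a known integer $1\le s\le d$, the unknown parameter belongs to

$$\Theta_s(\mathcal A)=\{\theta\in\mathbb R^d:\ |\theta|_0\le s,\ \|\theta\|_{\mathcal A}\le1\},\qquad \|\theta\|_{\mathcal A}=\max_{a\in\mathcal A}|a^\top\theta|.$$

Here $|\theta|_0$ counts the nonzero coordinates. This class contains the usual one, in which $\|a\|_\infty\le 1$ and $\|\theta\|_1\le1$. We place no eigenvalue or incoherence condition on $\mathcal A$.

The gap of an action is $\Delta(a,\theta)=\max_{b\in\mathcal A}(b-a)^\top\theta\in[0,2]$. The regret of a policy $\mathsf p$ and the minimax regret are

$$R_T(\mathsf p,\theta)=\mathbf E_\theta\sum_{t=1}^T\Delta(A_t,\theta),\qquad \mathcal R(s,d,T)=\sup_{\mathcal A}\ \inf_{\mathsf p}\ \sup_{\theta\in\Theta_s(\mathcal A)}R_T(\mathsf p,\theta).$$

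For $T\ge sd$, the known bounds are of the form

$$c\sqrt{sdT}\ \le\ \mathcal R(s,d,T)\ \le\ C\sqrt{sdT\log(edT/s)}. \tag{2}$$

The logarithm has two sources. The term $\log T$ pays for discretizing the nonzero coordinates, and the term $\log(ed/s)$ pays for the unknown support. The second is known to be necessary in estimation, where the minimax squared error for an $s$-sparse Gaussian mean is of order $s\log(ed/s)$ (Donoho et al., 1992). This leads to three questions.

- Which side of (2) is the true order?
- Can an ill-conditioned action set force the learner to pay for the number of supports?
- Is the answer the same when only a final recommendation is judged?

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm. For a probability measure $\pi$ and a scalar or vector function $f$, we set $\|f\|_\pi^2=\int\|f\|^2d\pi$. Differential entropy is denoted by $\mathsf h$. The symbol $\asymp$ means equality up to absolute constant factors. All proofs are in the Appendix.

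### 1.2 Related literature

We list the results closest to ours.

- Abbasi-Yadkori, Pál and Szepesvári (2012) obtained the rate $\sqrt{sdT}$ up to logarithmic factors. A lower bound of order $\sqrt{sdT}$ is given by Lattimore and Szepesvári (2020, Theorem 24.3).
- Hao, Lattimore and Deng (2021) proved a Bayesian bound of order $\sqrt{sdT\log(Cd\sqrt T/s)}$. Schwartz, Flynn and Neu (2025) proved the upper bound in (2) for an explicit policy, with finite action sets in the $\ell_\infty/\ell_1$ normalization. To our knowledge these are the best earlier bounds for general $s$. Both pay for the metric entropy of the sparse parameter set.
- Bounds without logarithms are known at the two ends of the range of $s$. For $s=1$ the problem reduces to a bandit with at most $2d$ arms, where the rate $\sqrt{dT}$ is due to Audibert and Bubeck (2009). For $s=d$, Wang (2026) and Gopalan (2026) recently obtained $O(d\sqrt T)$ on every compact action set. Neither case has a cost $s\log(d/s)$ to remove for growing $s$.
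- When $\mathcal A$ admits a well-conditioned design, smaller regret is possible for short horizons (Hao, Lattimore and Wang, 2020). We study the worst action set.
- Adaptive sampling is known to save the support logarithm when coordinates can be measured directly (Haupt, Castro and Nowak, 2011). Such procedures repeatedly discard a fraction of the coordinates, as in the median elimination of Even-Dar, Mannor and Mansour (2006).

### 1.3 Main contribution

We prove that

$$\mathcal R(s,d,T)\asymp\min\{T,\sqrt{sdT}\}\qquad\text{for all }1\le s\le d\text{ and }T\ge1.$$

The new part is the upper bound. With a general action set, coordinates cannot be tested one at a time, because large coefficients may cancel on almost collinear features. We therefore discard directions instead of coordinates.

Two results make this possible. Theorem 4 shows that, for any design, the support logarithm can affect only a small fraction of the eigenvalues of the posterior covariance. Proposition 6 turns this into a sampling stage that divides the expected number of unresolved directions by eight. The costs of successive stages then form a geometric series.

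The proof also uses several known ideas. The passage from Bayesian to minimax regret follows Bubeck et al. (2015). Writing the regret of Thompson sampling as the trace of a low-rank matrix is due to Russo and Van Roy (2016). Our stages use leverage-score sampling (Drineas, Mahoney and Muthukrishnan, 2006).

## 2 A lower bound for all horizons

After $T$ rounds, let the learner recommend an action $\hat A\in\mathcal A$. Its simple regret is $\mathbf E_\theta\Delta(\hat A,\theta)$. The next theorem uses the standard block construction. We include it so that both bounds hold over the same range of parameters.

**Theorem 1.** *For all $1\le s\le d$ there is a finite set $\mathcal A\subset[-1,1]^d$ with the following property. For every $T\ge1$, every policy and every recommendation rule, some $s$-sparse $\theta$ with $\|\theta\|_1\le1/2$ satisfies*

$$\mathbf E_\theta\Delta(\hat A,\theta)\ge\frac1{23}\min\Big\{1,\sqrt{sd/T}\Big\}.$$

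*This holds in model (1), and also when the rewards take values in $\{-1,1\}$ with mean $A_t^\top\theta$. In both models the minimax regret is at least $\frac1{23}\min\{T,\sqrt{sdT}\}$.*

## 3 Posterior covariance under an arbitrary design

This section concerns regression only. Fix integers $1\le m\le d$ and $k\ge1$, and arbitrary vectors $\phi_1,\dots,\phi_d\in\mathbb R^m$. For $S\subset\{1,\dots,d\}$, let $P_S$ be the orthogonal projector onto the span of $(\phi_j)_{j\in S}$.

A union bound controls all the projections of a Gaussian vector at the level $k\log(ed/k)$. We need a lower level, and we can afford an exponentially small probability.

**Lemma 2.** *If $g\sim\mathcal N(0,I_m)$, then*

$$\mathbf P\Big(\max_{|S|\le k}\|P_Sg\|^2\le2k\log(2d/m)\Big)\ge e^{-m/2}.$$

For $k=1$ this follows from the inequality of Šidák (1967). For general $k$ we pass to complex Gaussian vectors and count polynomials by their order of vanishing. This method comes from the theory of partial Bergman kernels (see Ross and Witt Nyström, 2015, and Zelditch and Zhou, 2019), and we claim no novelty for it. Our proof is self-contained.

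Set

$$\tau_0=\min\Big\{1,\frac{2k\log(2d/m)}m\Big\},\qquad c_0=1152\,\pi e^3.$$

The next lemma says that one observation halves a regularized log-determinant, up to an additive term of order $m$.

**Lemma 3.** *Let $\mu$ be a finitely supported random vector in $\mathbb R^m$. Suppose that the difference of any two points of its support is a linear combination of at most $k$ of the $\phi_j$. Let $z=\eta\mu+\sqrt\eta\,\xi$, where $0<\eta\le1$ and $\xi\sim\mathcal N(0,I_m)$ is independent of $\mu$. Then*

$$\mathbf E\log\det\Big(I+\frac{\operatorname{Cov}(\mu\mid z)}{\tau_0}\Big)\le\frac12\log\det\Big(I+\frac{\operatorname{Cov}(\mu)}{\tau_0}\Big)+\frac m2\log\frac{c_0}\eta .$$

Iterating the lemma removes the dependence on the prior.

**Theorem 4.** *Let $\theta$ be a finitely supported random vector in $\mathbb R^d$ with $|\theta|_0\le s$. Let $\mu=X\theta+b$, where $X\in\mathbb R^{m\times d}$, $b\in\mathbb R^m$ and $1\le m\le d$. Let $Y=\mu+\sigma\xi$, where $\sigma>0$ and $\xi\sim\mathcal N(0,I_m)$ is independent of $\theta$. Then*

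$$\mathbf E\log\det\Big(I+\frac{\operatorname{Cov}(\mu\mid Y)}{\sigma^2\tau}\Big)\le13m,\qquad\text{where }\ \tau=\frac{4s\log(2d/m)}m .$$

**Remark.** Take $m=d$. The expected trace of the posterior covariance can be of order $\sigma^2s\log(ed/s)$. Theorem 4 shows that, on average, all but a small fraction of its eigenvalues are nevertheless $O(\sigma^2s/d)$.

## 4 Optimal policies

Fix a finite set $\Theta_0\subset\Theta_s(\mathcal A)$, and an optimal action $a(\theta)$ for each $\theta\in\Theta_0$. Let $\pi$ be a distribution on $\Theta_0$. For a kernel $K(\vartheta,\theta)$, write $[K]_\pi$ for the integral operator on $L^2(\pi)$ whose kernel is

$$K(\vartheta,\theta)-\int K(\vartheta,\theta')\,\pi(d\theta').$$

Let $G(\vartheta,\theta)=a(\vartheta)^\top\theta$. The operator $[G]_\pi$ has rank at most $d$. Denote its singular values by $\sigma_1(\pi)\ge\sigma_2(\pi)\ge\cdots$, and define

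$$F_m(\pi)=\sum_{i>m}\sigma_i(\pi),\qquad 0\le m\le d .$$

Thus $F_d=0$. The quantity $F_m$ measures the uncertainty left outside the $m$ most uncertain directions.

**Lemma 5.** *Let $\theta\sim\pi$.*

1. *If $\vartheta\sim\pi$ is independent of $\theta$, then $\mathbf E\Delta(a(\vartheta),\theta)\le\min\{2,F_0(\pi)\}$.*
2. *If $\pi'$ is the posterior of $\theta$ after any experiment, then $\mathbf EF_0(\pi')\le F_0(\pi)$.*

The next proposition lowers the index $m$ at a small cost in $F_m$. Put $B=e^{416}$ and $C_1=\sqrt{24B}$.

**Proposition 6.** *Let $\theta\sim\pi$ in model (1), and let $1\le m\le d$, $n\ge1$ and $\kappa\ge128$ be integers. There is a rule that plays between $n$ and $n+2\kappa m$ rounds and returns an integer $m'\in\{0,\dots,d\}$ with the following properties. Here $\pi'$ is the posterior after these rounds.*

1. *$\mathbf Em'\le m/8$.*
2. *$\mathbf EF_{m'}(\pi')\le\big(1+\sqrt{8/\kappa}\big)F_m(\pi)+C_1\sqrt{s\,d^{1/3}m^{2/3}/n}$.*
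3. *The expected regret of these rounds is at most $n\min\{2,F_0(\pi)\}+4\kappa m$.*

We apply this rule repeatedly, starting from $m=d$ and stopping at $m=0$. With geometrically decreasing stage lengths that sum to $O(n)$, the expected value of $F_0$ falls to $O(\sqrt{sd/n})$. Repeating the procedure with increasing $n$ gives the main result.

**Theorem 7.** *For every nonempty compact $\mathcal A\subset\mathbb R^d$, every $1\le s\le d$ and every $T\ge1$,*

$$\inf_{\mathsf p}\sup_{\theta\in\Theta_s(\mathcal A)}R_T(\mathsf p,\theta)\le\min\big\{2T,\ 148\,C_1\sqrt{sdT}\big\}.$$

Together with Theorem 1, this closes the gap in (2).

**Corollary 8.** *For all $1\le s\le d$ and $T\ge1$, we have $\mathcal R(s,d,T)\asymp\min\{T,\sqrt{sdT}\}$.*

## 5 Bounded rewards and simple regret

In the *bounded model*, $Y_t\in[-1,1]$ has conditional mean $A_t^\top\theta$ given $A_t$ and the past, and its law is otherwise arbitrary. A Gaussian reward can be simulated exactly from a bounded expected number of such rewards. The simulation is a Bernoulli factory in the sense of Keane and O'Brien (1994), built on the Poisson thinning used by Beskos and Roberts (2005).

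**Corollary 9.** *In the bounded model, the minimax regret over the worst action set is of order $\min\{T,\sqrt{sdT}\}$. In both the bounded model and model (1), the minimax simple regret over the worst action set is of order $\min\{1,\sqrt{sd/T}\}$.*

## 6 Conclusion

On a fixed action set, the minimax regret of sparse linear bandits contains no logarithmic factor. However ill-conditioned the actions are, the learner need not pay for the number of supports.

The result is information-theoretic. The minimax policy is obtained by duality and is not computationally efficient, and the constant is very large. We do not treat action sets that change over time, or unbounded non-Gaussian noise. Some earlier bounds cover these settings, with additional logarithmic factors.

## Appendix

We use three classical facts.

- *Blaschke–Santaló inequality.* An origin-symmetric convex body $M\subset\mathbb R^m$ and its polar satisfy $\operatorname{vol}(M)\operatorname{vol}(M^\circ)\le\operatorname{vol}(B_2^m)^2\le(2\pi e/m)^m$, where $B_2^m$ is the Euclidean unit ball.
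- *Mirsky's theorem.* The sum of the singular values of an operator beyond the first $m$ equals its nuclear-norm distance to the operators of rank at most $m$.
- *Minimax theorem.* For a nonempty bounded convex set $V\subset\mathbb R^N$, we have $\inf_{v\in V}\max_iv_i=\max_\pi\inf_{v\in V}\sum_i\pi_iv_i$, where $\pi$ ranges over probability vectors.

### Proof of Theorem 1

Choose $s$ disjoint blocks of $K=\lfloor d/s\rfloor$ coordinates. Let $\mathcal A$ consist of the vectors that vanish outside the blocks and have exactly one nonzero entry, equal to $\pm1$, in each block. Let $\theta=\varepsilon v$, where $v$ is uniform on $\mathcal A$ and

$$\varepsilon=\min\Big\{\frac14\sqrt{K/T},\ \frac1{2s}\Big\}.$$

Then $\Delta(a,\theta)$ is at least $\varepsilon$ times the number of blocks on which $a$ and $v$ differ.

Fix one block and condition on the values of $v$ outside it. Let $\mathbf P_{j,\pm}$ be the law of the interaction when $v$ equals $\pm e_j$ on this block. Let $\mathbf P_0$ be the law when $\theta$ is set to zero on the block. Let $N_j$ count the rounds in which coordinate $j$ of the action is nonzero, so that $\sum_jN_j=T$.

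All mean rewards lie in $[-1/2,1/2]$. In both reward models, the chain rule therefore gives $\mathrm{KL}(\mathbf P_0\,\|\,\mathbf P_{j,\pm})\le2\varepsilon^2\mathbf E_0N_j$. By the Pinsker and Jensen inequalities, $\hat A$ agrees with $v$ on the block with probability at most

$$\frac1{2K}+\frac1K\sum_j\varepsilon\sqrt{\mathbf E_0N_j}\le\frac12+\varepsilon\sqrt{T/K}\le\frac34 .$$

The average simple regret is thus at least $s\varepsilon/4$. Since $K\ge d/(2s)$, this is at least $\frac1{23}\min\{1,\sqrt{sd/T}\}$. For the last claim, take $\hat A$ uniformly among $A_1,\dots,A_T$. ∎

### Proof of Lemma 2

Put $b=\log(2d/m)$. Embed $\mathbb R^m$ in $\mathbb R^d$ and extend the projectors to $\mathbb C^d$. Let $Z$ have density $\pi^{-d}e^{-\|z\|^2}$ on $\mathbb C^d$. We first prove that, for any $\phi_1,\dots,\phi_d\in\mathbb R^d$,

$$\mathbf P\Big(\max_{|S|\le k}\|P_SZ\|^2\le kb\Big)\ge(1-e^{-b})^d. \tag{3}$$

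*Step 1: linearly independent vectors.* In this case the forms $y_j(z)=\phi_j^\top z$ are coordinates on $\mathbb C^d$. Fix $\delta>0$. Let $\lambda>1$ and $q=\lceil\lambda b\rceil$. Equip the holomorphic polynomials with the inner product of $L^2(\gamma_\lambda)$, where

$$d\gamma_\lambda=(\lambda/\pi)^de^{-\lambda\|z\|^2}dz .$$

In any orthonormal coordinates $w_1,\dots,w_d$, the monomials $w^\alpha$ are orthogonal, with squared norms $\alpha!\,\lambda^{-|\alpha|}$. They remain orthogonal on any set defined in terms of $|w_1|,\dots,|w_d|$. Under the probability measure proportional to $|w^\alpha|^2d\gamma_\lambda$, the variables $\lambda|w_i|^2$ are independent Gamma variables with shapes $\alpha_i+1$.

Among the homogeneous polynomials of degree $n$, let $\mathcal H_n$ be the orthogonal complement of the span of the monomials $y^\alpha$ with $|\alpha|=n$ and $\max_j\alpha_j\ge q$. The monomials in $y$ are linearly independent, so

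$$\dim\mathcal H_n=\#\{\alpha\in\{0,\dots,q-1\}^d:\ |\alpha|=n\}. \tag{4}$$

Fix $S$ with $|S|=l\le k$. Choose orthonormal coordinates such that $w_1,\dots,w_l$ span the same linear forms as $(y_j)_{j\in S}$. Then $\|P_Sz\|^2=\sum_{i\le l}|w_i|^2$.

Suppose that $\alpha_1+\dots+\alpha_l\ge kq$. Then $w^\alpha$ is a combination of monomials in $y$ of degree at least $kq$ in the variables $(y_j)_{j\in S}$. Each such monomial has an exponent at least $q$. Hence an element $f$ of $\mathcal H_n$ involves only monomials $w^\alpha$ with $\alpha_1+\dots+\alpha_l<kq$. If $f$ has unit norm, it follows that

$$\int_{\{\|P_Sz\|^2>kb+\delta\}}|f|^2d\gamma_\lambda\le\epsilon_\lambda:=\mathbf P\big(\mathrm{Gamma}(kq+k)>\lambda(kb+\delta)\big).$$

By the law of large numbers, $\epsilon_\lambda\to0$ as $\lambda\to\infty$.

Let $L=\{z:\max_{|S|\le k}\|P_Sz\|^2\le kb+\delta\}$. Every unit vector $f\in\mathcal H_n$ satisfies $\int_L|f|^2d\gamma_\lambda\ge1-2^d\epsilon_\lambda$. For any orthonormal basis of the homogeneous polynomials of degree $n$, the sum of the squared moduli equals $(\lambda\|z\|^2)^n/n!$. Completing an orthonormal basis of $\mathcal H_n$ to such a basis gives

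$$(1-2^d\epsilon_\lambda)\dim\mathcal H_n\le\int_L\frac{(\lambda\|z\|^2)^n}{n!}\,d\gamma_\lambda .$$

Multiply by $\lambda^{-d}(1-1/\lambda)^n$ and sum over $n\ge0$. By (4),

$$(1-2^d\epsilon_\lambda)\big(1-(1-1/\lambda)^q\big)^d\le\pi^{-d}\int_Le^{-\|z\|^2}dz=\mathbf P(Z\in L).$$

Letting $\lambda\to\infty$ and then $\delta\to0$ proves (3) in this case.

*Step 2: arbitrary vectors.* The vectors $\phi_j+\epsilon e_j$ are linearly independent for all small $\epsilon>0$. The maximum in (3) is unchanged if we keep only the sets $S$ for which $(\phi_j)_{j\in S}$ is linearly independent. For these sets, the perturbed projectors converge to $P_S$ as $\epsilon\to0$. The portmanteau theorem for closed sets now gives (3).

*Step 3: the real case.* Write $Z=(g+ig')/\sqrt2$, with $g$ and $g'$ independent standard Gaussian vectors. On the event in (3), both $g$ and $g'$ satisfy the inequality in the lemma. The square of the required probability is therefore at least $(1-m/(2d))^d\ge e^{-m}$. ∎

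### Proof of Lemma 3

Put $D=\operatorname{Cov}(\mu)+\tau_0I$. Throughout this proof, $P_S$ denotes the projector associated with the transformed vectors $D^{-1/2}\phi_j$. Lemma 2 applies to them.

*Step 1: a norm with a small unit ball.* Define the symmetric convex body

$$M=\Big\{x\in\mathbb R^m:\ \|x\|\le2\sqrt m,\ \max_{|S|\le k}\|P_Sx\|\le2\sqrt{\tau_0m}\Big\}.$$

If $\tau_0=1$, the second constraint is redundant. Otherwise it holds on the event of Lemma 2. In either case, the Chernoff bound for $\|g\|^2$ gives

$$\mathbf P(g\in M)\ge e^{-m/2}-(4e^{-3})^{m/2}\ge\tfrac14e^{-m/2}.$$

Hence $\operatorname{vol}(M)\ge\frac14(2\pi/e)^{m/2}\ge3^{-m}$.

Let $\mathsf N(v)=\max_{x\in M}x^\top v$. This is a norm with unit ball $M^\circ$. It satisfies

$$\mathsf N(v)\le2\sqrt m\,\|v\|\ \text{ for all }v,\qquad \mathsf N(v)\le2\sqrt{\tau_0m}\,\|v\|\ \text{ if }P_Sv=v\text{ for some }|S|\le k. \tag{5}$$

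By the Blaschke–Santaló inequality, for every $\rho>0$,

$$\int e^{-\mathsf N(v)/\rho}\,dv=m!\,\rho^m\operatorname{vol}(M^\circ)\le(6\pi e\rho)^m .$$

Let $U$ be a random vector with finite entropy. Compare its law with the density proportional to $e^{-\mathsf N/\rho}$, taking $\rho=\mathbf E\mathsf N(U)/m$. Since relative entropy is nonnegative,

$$\mathsf h(U)\le m\log\big(6\pi e^2\,\mathbf E\mathsf N(U)/m\big). \tag{6}$$

*Step 2: a change of variables.* The posterior weight of $\mu$ is its prior weight multiplied by $\exp(z^\top\mu-\eta\|\mu\|^2/2)$ and normalized. The posterior mean $\bar\mu(z)$ therefore has Jacobian $\Gamma(z)=\operatorname{Cov}(\mu\mid z)$, which is bounded and positive semidefinite. It follows that $z\mapsto\bar\mu(z)+\tau_0z$ is smooth and injective.

For an independent copy $\mu'$ of $\mu$, we have $\mathbf E\|D^{-1/2}(\mu-\mu')\|^2\le2m$. So some point $\mu_0$ of the support satisfies $\mathbf E\|D^{-1/2}(\mu-\mu_0)\|^2\le2m$. Set

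$$\begin{aligned}U&=D^{-1/2}\big(\bar\mu(z)+\tau_0z-(1+\tau_0\eta)\mu_0\big)\\&=D^{-1/2}(\bar\mu(z)-\mu_0)+\tau_0\eta\,D^{-1/2}(\mu-\mu_0)+\tau_0\sqrt\eta\,D^{-1/2}\xi .\end{aligned}$$

Apply conditional Jensen to the first term and the second bound in (5) to $D^{-1/2}(\mu-\mu_0)$. For the last term, use the first bound in (5) and $D\succeq\tau_0I$. This gives

$$\mathbf E\mathsf N(U)\le(1+\tau_0\eta)\,2\sqrt{\tau_0m}\,\sqrt{2m}+2m\sqrt{\tau_0\eta}\le8m\sqrt{\tau_0}.$$

By (6), $\mathsf h(U)\le m\log(48\pi e^2\sqrt{\tau_0})$. On the other hand, the change of variables formula gives

$$\mathsf h(U)=\mathsf h(z)+\mathbf E\log\det(\Gamma(z)+\tau_0I)-\tfrac12\log\det D,$$

and $\mathsf h(z)\ge\mathsf h(z\mid\mu)=\frac m2\log(2\pi e\eta)$. Therefore

$$\mathbf E\log\det(\Gamma(z)+\tau_0I)\le\frac12\log\det D+\frac m2\log\frac{c_0\tau_0}\eta .$$

Subtracting $m\log\tau_0$ from both sides proves the lemma. ∎

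### Proof of Theorem 4

After rescaling we may assume $\sigma=1$. Let $\phi_j$ be the columns of $X$ and let $k=2s$. The support condition of Lemma 3 holds for the prior and for every posterior. Since $\tau\ge\tau_0$, it suffices to prove the bound with $\tau_0$ in place of $\tau$.

Fix $J\ge1$. Take successive observations $\eta\mu+\sqrt\eta\,\xi$, with independent noises, for

$$\eta=2^{-J},\ 2^{-J},\ 2^{-J+1},\ \dots,\ 2^{-1}.$$

These values add up to one. The sum of the observations is sufficient, and it has the same joint law with $\mu$ as $Y$ does.

For $0\le i\le J$, let $L_i$ be the expectation of $\log\det(I+\Gamma/\tau_0)$, where $\Gamma$ is the posterior covariance when $i$ observations remain. Applying Lemma 3 conditionally on the past gives

$$L_{i-1}\le\tfrac12L_i+\tfrac m2\log(c_02^i),\qquad 1\le i\le J .$$

Consequently,

$$L_0\le2^{-J}L_J+m\sum_{i\ge1}2^{-i}\log(c_02^i)=2^{-J}L_J+m\log(4c_0).$$

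The support is finite, so $L_J$ is bounded uniformly in $J$. Let $J\to\infty$ and note that $\log(4c_0)<13$. ∎

### Proof of Lemma 5

The regret in the first claim equals

$$\int G(\theta,\theta)\,\pi(d\theta)-\iint G\,d\pi\,d\pi=\operatorname{tr}[G]_\pi\le\|[G]_\pi\|_*=F_0(\pi).$$

It is also at most $2$, because every gap is.

For the second claim, let $\bar\theta$ be the mean of $\pi$ and let $r\le d$ be the rank of $[G]_\pi$. On the support of $\pi$, the singular value decomposition reads

$$a(\vartheta)^\top(\theta-\bar\theta)=\sum_{i=1}^ru_i(\vartheta)\,x_i(\theta). \tag{7}$$

Here the $u_i$ are orthonormal in $L^2(\pi)$, and the $x_i$ are orthogonal with $\|x_i\|_\pi=\sigma_i(\pi)$. Each function

$$x_i(\theta)=\int u_i(\vartheta)\,a(\vartheta)^\top(\theta-\bar\theta)\,\pi(d\vartheta)$$

is affine in $\theta$.

Centering removes any function of $\vartheta$ alone, so $[G]_{\pi'}=\sum_i[u_i(\vartheta)x_i(\theta)]_{\pi'}$. The nuclear norm of a product of two operators is at most the product of their Frobenius norms. Hence, for vector-valued functions $u$ and $f$,

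$$\big\|[u(\vartheta)^\top f(\theta)]_{\pi'}\big\|_*\le\|u\|_{\pi'}\sqrt{\operatorname{tr}\operatorname{Cov}_{\pi'}(f)}\le\|u\|_{\pi'}\|f\|_{\pi'}. \tag{8}$$

Since $\mathbf E\pi'=\pi$, the Cauchy–Schwarz inequality gives

$$\mathbf E\big[\|u_i\|_{\pi'}\|x_i\|_{\pi'}\big]\le\|u_i\|_\pi\|x_i\|_\pi=\sigma_i(\pi). \tag{9}$$

Summing over $i$ completes the proof. ∎

### Proof of Proposition 6

We use the decomposition (7) and write $\sigma_i=\sigma_i(\pi)$ and $F_m=F_m(\pi)$. If $r=0$, play $a(\vartheta)$ for $n$ independent draws $\vartheta\sim\pi$ and return $m'=0$. Lemma 5 then gives all three claims.

Otherwise, put $w=\min\{2m,r\}$ and

$$u=(u_1,\dots,u_w)^\top,\qquad x=(x_1,\dots,x_w)^\top,\qquad \rho(\vartheta,\theta)=\sum_{i>w}u_i(\vartheta)x_i(\theta).$$

We have

$$\sum_{i>w}\sigma_i\le F_m,\qquad\sum_{i>w}\sigma_i^2\le F_m^2/m. \tag{10}$$

Indeed, both sums vanish if $w=r$. If $w=2m$, use $m\sigma_{2m}\le F_m$.

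*Step 1: the sampling rule.* Set

$$N=n+\kappa w,\qquad\omega(\vartheta)=\frac1{n+\kappa\|u(\vartheta)\|^2},\qquad\nu(\vartheta)=\frac{\pi(\vartheta)}{N\omega(\vartheta)} .$$

Since $\|u\|_\pi^2=w$, the measure $\nu$ is a probability distribution. Draw $\vartheta_1,\dots,\vartheta_N$ independently from $\nu$, and play $a(\vartheta_1),\dots,a(\vartheta_N)$. These draws, which we call the design, are independent of $\theta$.

The expected regret is

$$\iint\big(n+\kappa\|u(\vartheta)\|^2\big)\Delta(a(\vartheta),\theta)\,\pi(d\vartheta)\pi(d\theta)\le n\min\{2,F_0\}+2\kappa w,$$

by Lemma 5 and $\Delta\le2$. This proves claim 3.

*Step 2: a weighted statistic.* Define

$$H=\sum_{t=1}^N\omega(\vartheta_t)u(\vartheta_t)u(\vartheta_t)^\top,\qquad \ell(\theta)=\sum_{t=1}^N\omega(\vartheta_t)u(\vartheta_t)\rho(\vartheta_t,\theta).$$

By (7), the following statistic, which the learner can compute, satisfies

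$$V:=\sum_{t=1}^N\omega(\vartheta_t)u(\vartheta_t)\big(Y_t-a(\vartheta_t)^\top\bar\theta\big)=Hx(\theta)+\ell(\theta)+\zeta .$$

Given the design, $\zeta$ is a centered Gaussian vector independent of $\theta$. Its covariance is $\sum_t\omega(\vartheta_t)^2u(\vartheta_t)u(\vartheta_t)^\top\preceq H/n$.

We now use $N\nu\omega=\pi$ and $\omega\|u\|^2\le1/\kappa$. The matrix $H$ is a sum of independent terms with $\mathbf EH=I_w$, so

$$\mathbf E\|H-I\|_F^2\le\int\omega\|u\|^4d\pi\le w/\kappa. \tag{11}$$

For fixed $\theta$, the summands of $\ell(\theta)$ are independent. They are centered, because the $u_i$ are orthogonal. Thus

$$\mathbf E_{\mathrm{design}}\|\ell(\theta)\|^2\le\int\omega\|u\|^2\rho(\cdot,\theta)^2\,d\pi\le\frac1\kappa\sum_{i>w}x_i(\theta)^2 .$$

The tower property and (10) then give

$$\mathbf E\|\ell\|_{\pi'}^2=\mathbf E\|\ell(\theta)\|^2\le\frac{F_m^2}{\kappa m}. \tag{12}$$

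*Step 3: directions that were poorly sampled.* Let $\Pi_1$ be the spectral projector of $H$ for the eigenvalues below $1/2$. By (11),

$$\mathbf E\operatorname{rank}\Pi_1\le4w/\kappa\le w/32 .$$

Let $H^+$ be the inverse of $H$ on the range of $I-\Pi_1$, extended by zero. Its operator norm is at most $2$. We have

$$H^+V=\mu(\theta)+H^+\zeta,\qquad\text{where }\ \mu=(I-\Pi_1)x+H^+\ell .$$

Given the design, $\mu$ is an affine function of $\theta$, and $H^+\zeta$ has covariance at most $H^+/n\preceq(2/n)I$. Adding auxiliary Gaussian noise therefore produces an observation

$$\widetilde Y=\mu(\theta)+\sqrt{2/n}\;\xi,\qquad\xi\sim\mathcal N(0,I_w).$$

*Step 4: directions that remain uncertain.* Let $\Gamma=\operatorname{Cov}_{\pi'}(\mu)$ and $\tau=4s\log(2d/w)/w$. The auxiliary noise does not change the posterior, and $\widetilde Y$ is a function of the data and that noise. The law of total covariance gives

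$$\mathbf E[\Gamma\mid\widetilde Y,\mathrm{design}]\preceq\operatorname{Cov}(\mu\mid\widetilde Y,\mathrm{design}).$$

The function $\log\det$ is concave and increasing on positive definite matrices. Applying Theorem 4 conditionally on the design, we obtain

$$\mathbf E\log\det\Big(I+\frac{n\Gamma}{2\tau}\Big)\le13w .$$

Let $\Pi_2$ be the spectral projector of $\Gamma$ for the eigenvalues above $2B\tau/n$. Then $\mathbf E\operatorname{rank}\Pi_2\le13w/\log B=w/32$. Return

$$m'=\min\{d,\ \operatorname{rank}\Pi_1+\operatorname{rank}\Pi_2\}.$$

Its expectation is at most $w/16\le m/8$, which proves claim 1.

*Step 5: the remaining uncertainty.* Write

$$x=(\Pi_1x+\Pi_2\mu)+(I-\Pi_2)\mu-H^+\ell .$$

The operator $[u^\top(\Pi_1x+\Pi_2\mu)]_{\pi'}$ has rank at most $m'$. By Mirsky's theorem, (7) and (8),

$$F_{m'}(\pi')\le\|u\|_{\pi'}\Big(\sqrt{2B\tau w/n}+2\|\ell\|_{\pi'}\Big)+\sum_{i>w}\|u_i\|_{\pi'}\|x_i\|_{\pi'} .$$

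Take expectations, using $\mathbf E\|u\|_{\pi'}^2=w$, the Cauchy–Schwarz inequality, (9), (10) and (12). This gives

$$\mathbf EF_{m'}(\pi')\le\sqrt{\frac{8Bs\,w\log(2d/w)}n}+2\sqrt{\frac w{\kappa m}}\,F_m+F_m .$$

Finally, $w\le2m$ and $\log y\le(3/e)y^{1/3}$ imply $w\log(2d/w)\le3d^{1/3}m^{2/3}$. Claim 2 follows. ∎

### Proof of Theorem 7

The bound $2T$ holds for every policy, and it suffices when $T<sd$. Assume that $T\ge sd$. We first bound the Bayesian regret for an arbitrary prior on a finite set $\Theta_0\subset\Theta_s(\mathcal A)$.

*Step 1: one epoch.* An epoch with parameter $n$ starts from the current posterior $\pi_0$ and from $m_0=d$. At stage $j=0,1,\dots$, if $m_j\ge1$, apply Proposition 6 to $(\pi_j,m_j)$ with

$$n_j=\lceil n2^{-j}\rceil,\qquad\kappa_j=2^{j+7}.$$

Call the result $(\pi_{j+1},m_{j+1})$. When $m_j=0$ the epoch ends, and we keep the pair constant from then on.

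By claim 1, $\mathbf Em_j\le8^{-j}d$. The epoch therefore ends almost surely. It lasts at least $n$ rounds, because stage $0$ does.

Let $f_j=\mathbf EF_{m_j}(\pi_j)$, so that $f_0=0$. Jensen's inequality gives $\mathbf Em_j^{1/3}\le2^{-j}d^{1/3}$. Claim 2 then yields

$$f_{j+1}\le\big(1+\tfrac14\,2^{-j/2}\big)f_j+C_12^{-j/2}\sqrt{sd/n}.$$

With $\Sigma=\sum_{j\ge0}2^{-j/2}<3.42$, it follows that $f_j\le\Sigma e^{\Sigma/4}C_1\sqrt{sd/n}$ for all $j$. By Fatou's lemma, the posterior at the end of the epoch satisfies

$$\mathbf EF_0(\pi_{\mathrm{end}})\le9C_1\sqrt{sd/n}. \tag{13}$$

By Lemma 5, $\mathbf EF_0(\pi_j)\le\mathbf EF_0(\pi_0)$. Also $n_j\le n2^{-j}+1$, and stage $j$ is played only when $m_j\ge1$. By claim 3, the expected regret of the epoch is at most

$$\sum_{j\ge0}\Big(n2^{-j}\min\{2,\mathbf EF_0(\pi_0)\}+(2+4\kappa_j)\mathbf Em_j\Big)\le2n\min\{2,\mathbf EF_0(\pi_0)\}+700d. \tag{14}$$

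*Step 2: all epochs.* Run successive epochs with $n=4^lsd$ for $l=0,1,\dots$. At the start of epoch $l$ we have

$$\min\{2,\mathbf EF_0\}\le18C_12^{-l}.$$

This follows from (13) for $l\ge1$ and is immediate for $l=0$. By (14), the expected regret of epoch $l$ is at most $36C_12^lsd+700d\le37C_12^lsd$.

Let $L$ be the least integer with $4^Lsd\ge T$. Then $2^L\le2\sqrt{T/(sd)}$, and the first $T$ rounds are contained in epochs $0,\dots,L$. Gaps are nonnegative, so the Bayesian regret over $T$ rounds is at most

$$74C_12^Lsd\le148C_1\sqrt{sdT}. \tag{15}$$

*Step 3: from Bayesian to minimax regret.* The set $\Theta_s(\mathcal A)$ is totally bounded for the seminorm $\|\cdot\|_{\mathcal A}$, since it is bounded in a finite-dimensional quotient space. Let $\Theta_0\subset\Theta_s(\mathcal A)$ be a finite $\delta$-net.

Policies can be mixed, so the vectors $(R_T(\mathsf p,\theta))_{\theta\in\Theta_0}$ form a bounded convex set. By the minimax theorem and (15), some policy has regret at most $148C_1\sqrt{sdT}+\delta$ at every point of $\Theta_0$.

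Now let $\|\theta-\theta'\|_{\mathcal A}\le\delta$. The gaps under the two parameters differ by at most $2\delta$. For any policy, the two laws of the interaction have relative entropy at most $T\delta^2/2$, and hence total variation distance at most $\delta\sqrt T/2$. The sum of the gaps lies in $[0,2T]$, so

$$|R_T(\mathsf p,\theta)-R_T(\mathsf p,\theta')|\le2T\delta+T^{3/2}\delta .$$

Letting $\delta\to0$ completes the proof. ∎

### Proof of Corollary 8

The lower bound is Theorem 1 and the upper bound is Theorem 7. ∎

### Proof of Corollary 9

The lower bounds are in Theorem 1. For the upper bound in the bounded model, we simulate model (1).

Convert each reward $Y$ into a sign that equals $+1$ with probability $(1+Y)/2$. Given the past, repeated plays of an action $a$ then produce independent signs with mean $\mu=a^\top\theta$. Let $\varphi$ be the standard Gaussian density and let $\Lambda=\int\varphi(x)e^{|x|}dx$.

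To simulate one Gaussian reward for $a$, play $a$ once and discard the result. Then repeat the following trial until it is accepted.

1. Draw $x$ from the density $\varphi(x)e^{|x|}/\Lambda$.
2. Draw $K$ from the Poisson distribution with mean $2|x|$, and play $a$ a further $K$ times.
3. Accept if all $K$ signs equal the sign of $x$.

Given $x$, the acceptance probability is $e^{\mu x-|x|}$. The accepted value thus has density proportional to $\varphi(x)e^{\mu x}$, so its law is $\mathcal N(\mu,1)$. Each trial is accepted with probability $e^{\mu^2/2}/\Lambda\ge1/\Lambda$. By Wald's identity, the expected number of plays is at most

$$1+2\int|x|e^{|x|}\varphi(x)\,dx<9 .$$

Run a policy from Theorem 7 for $T$ simulated rounds. Each uses at least one real round, so they cover the first $T$ real rounds. The real regret is at most nine times the simulated regret, which proves the first claim.

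For simple regret, recommend an action drawn uniformly from $A_1,\dots,A_T$. In either model, its expected gap is the regret divided by $T$. ∎
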